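# Typical horseshoes for the random standard map at every noise amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tenaglia proved that the random standard map with large coupling $L$ has abundant typical horseshoes when the noise has amplitude $L^{-\delta}$ with $\delta$ small. We prove this for every noise amplitude, with an explicit threshold on $L$ that does not depend on the noise. Our horseshoes follow any number of orbits, from arbitrary distinct initial points. We also obtain asymptotically optimal return density and expansion. These constants are uniform over amplitudes at least $\exp(-L^2/\log L)$ in Tenaglia's model, and over all amplitudes for Chirikov's map. The last statement uses a recent deterministic entropy bound of Slijepčević, which we show persists under noise of every size.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $m$ be Lebesgue measure on $\mathbb T^2$, and put
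$$F_t(x,y)=(f(x+t)-y,\;x+t).$$
We treat two models:

- **(C)** $f(x)=L\cos 2\pi x$, the model of [T];
- **(S)** $f(x)=2x+L\sin 2\pi x$, for which $F_0$ is linearly conjugate to Chirikov's standard map.

In both, $f(x)=\ell x+L\cos2\pi(x-x_*)$ with $\ell\in\{0,2\}$.

An orbit $z_n=(x_n,y_n)$ satisfies $z_{n+1}=F_{\omega_n}(z_n)$, where the $\omega_n\in\mathbb T$ are i.i.d. with a density bounded by $B$. *Noise of amplitude* $\varepsilon\in(0,1]$ is uniform on $[-\varepsilon,\varepsilon]$, and then we take $B=1/\varepsilon$. The top Lyapunov exponent is $\lambda$. Throughout,
$$L\ge10^8,\qquad M=2\pi L+4,\qquad \sigma=L^{-1/2},$$
and $C$ denotes absolute constants.

### Previous results

Tenaglia [T] introduced *typical horseshoes*, whose definition we recall in Section 7. His main theorem concerns model (C) with $\varepsilon=L^{-\delta}$ and $\delta>0$ sufficiently small. It says that, for $L\ge L_0(\delta,\chi)$, every pair of rectangles in $\chi$-horseshoe position is a typical horseshoe. To my knowledge this is the best result of its kind. Earlier random horseshoes concern expanding maps [LTT], or are symbolic and carry no hyperbolic geometry [HZ].

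Blumenthal, Xue and Young [BXY] proved that, for $a,b\in(0,1)$ and large $L$, one has $\lambda\ge a\log L$ if $\varepsilon\ge L^{-C_{a,b}L^{1-b}}$. Under a non-recurrence condition on the critical points they reach $\varepsilon\ge L^{-C_{a,b}L^{2-b}}$. Del Magno, Lopes Dias and Gaivão [DLG] proved $\lambda>0$, with no quantitative bound, for generalized standard maps with arbitrarily small noise.

For the deterministic map, put $\lambda_0=\lim\frac1n\int\log\|DF_0^n\|\,dm$. By Pesin's formula this is the metric entropy. Its positivity in model (S) for large $L$ was proved in [O], and then made quantitative.

**Theorem (Slijepčević [S]).** *In model (S), $\lambda_0\ge\log M-2^{430}$ for all $L\ge\exp(2^{50000})$.*

### New results

**Definition.** An orbit has a *full branch of rate $\gamma$ from time $a$ to time $b$* if there are smooth functions $X,Y:[-1,1]^2\to\mathbb R$, vanishing at the origin, with the following properties.

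- The orbit that is at $z_a+(X(s,t),s)$ at time $a$ is at $z_b+(t,Y(s,t))$ at time $b$. For $a<n<b$ it is within $\sigma$ of $z_n$ in each coordinate.
- All first partial derivatives of $X,Y$ have modulus at most $\sigma$, and $|X_t|,|Y_s|\le\frac12e^{-\gamma(b-a)}$.

So a thin strip winding vertically around the torus is mapped hyperbolically onto a thin strip winding horizontally.

**Definition.** Borel sets $U_1,\dots,U_k\subset\mathbb T^2$ *carry a full horseshoe of rate $\gamma>0$ and density $d>0$* if the following holds. Take any distinct points $z^1,\dots,z^k\in\mathbb T^2$, and any regular $C^1$ arcs $\Gamma^\alpha$ with $z^\alpha$ as an interior point. Then almost surely there is a set $\mathcal H\subset\mathbb N$ of natural density $d$ such that, for every $\alpha$:

- **(H1)** $z^\alpha_h\in U_\alpha$ for all $h\in\mathcal H$.
- **(H2)** The orbit of $z^\alpha$ has a full branch of rate $\gamma$ between any two times in $\mathcal H$.
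- **(H3)** At each time $h\in\mathcal H$, the image of some subarc of $\Gamma^\alpha$ containing $z^\alpha$ is a graph $\{z_h^\alpha+(t,g(t)):|t|\le1\}$ with $g(0)=0$ and $|g'|\le2\sigma$.

Necessarily $\gamma\le\lambda\le\log M$ and $d\le\prod_\alpha m(U_\alpha)$, by Lemmas 2 and 6 below.

**Theorem A (every noise).** *Consider either model, with any noise of bounded density. Let $0<r\le\frac12$ and $L\ge10^8r^{-2}$, and suppose that each $U_\alpha$ contains an open axis-parallel square of side $r$. Then $\lambda>0$, and for every $\gamma\in(0,\lambda)$ the sets $U_1,\dots,U_k$ carry a full horseshoe of rate $\gamma$ and positive density.*

**Theorem B (uniform, asymptotically optimal constants).** *For every $\eta>0$ there are $c,L_0>0$ with the following property. Let $L\ge L_0$, and let the noise have amplitude*
$$\varepsilon\in[e^{-L^2/\log L},1]\ \text{ in model (C)},\qquad \varepsilon\in(0,1]\ \text{ in model (S)}.$$
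*If $\eta\sum_\alpha m(U_\alpha)^{-1}<1$, then $U_1,\dots,U_k$ carry a full horseshoe of rate $\log(cL)$ and density*
$$d\ge\Big(1-\eta\sum_\alpha m(U_\alpha)^{-1}\Big)\prod_\alpha m(U_\alpha).$$

Theorem B rests on the next result, which improves [BXY] for both models.

**Theorem C (Lyapunov exponents).** *In either model, for every amplitude $\varepsilon\in(0,1]$:*

(a) $\log M-\lambda\le C\big(1+L^{-2}\log L\,\log(1/\varepsilon)\big)$;

(b) $\log M-\lambda\le C(1+\log M-\lambda_0)$.

*By (b) and [S], in model (S) we have $|\lambda-\log L|\le C$ for every $\varepsilon\in(0,1]$.*

**Corollary D.** *Let $\chi\le10^{-3}$ and $L\ge10^{13}\chi^{-2}$. For every noise of bounded density, every pair $I,\bar I$ in $\chi$-horseshoe position is a typical horseshoe in the sense of [T]. In particular, the main theorem of [T] holds for all $\delta>0$, with $L_0$ independent of $\delta$.*

*For fixed $\chi$ and $L\to\infty$, one can take the constants in the definition to be*
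$$d_*=(1-o(1))\,m(I_c)\,m(\bar I_c),\qquad \beta_*=1-o(1),$$
*uniformly over the amplitudes in Theorem B. Both are asymptotically optimal.*

The preprint [S] is used only for the uniform bounds in model (S) with $\varepsilon<e^{-L^2/\log L}$. For model (C) in that range we prove existence but not uniformity. By Theorem C(b), uniformity would follow from the analogue of [S] for that model. We do not use or extend the mixing estimates of [T].

### Method and credit

We define good times by an inequality for the Green function of the linearized equation, and join any two good times by a contraction argument. The ergodic theorem then replaces the mixing and large deviation estimates of [T].

The idea of joining Pesin estimates to long blocks that avoid the critical set is from [T]. The link between hyperbolicity and Green functions is classical [AMB]. Green matrices and Pliss-type arguments are also used in [S], which builds on [O]. Section 4 uses the anti-integrable construction of [AA], and Section 5 uses a form of the avalanche principle of [GS].

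## 2. Preliminaries

Take two-sided noise with law $\mathbb P$. Let $\mathbf P=\mathbb P\otimes m$ be the law of $(\omega,z_0)$, with expectation $\mathbf E$. Put $q_n=x_n+\omega_n=y_{n+1}$ and $V_n=f'(q_n)$. Then
$$q_{n+1}+q_{n-1}=f(q_n)+\omega_{n+1}\pmod 1.\tag{1}$$
The derivative over $n$ steps is
$$A_n=A(V_{n-1})\cdots A(V_0),\qquad A(V)=\begin{pmatrix}V&-1\\1&0\end{pmatrix}.$$
It sends $(v_0,v_{-1})$ to $(v_n,v_{n-1})$ for each solution of
$$v_{n+1}+v_{n-1}=V_nv_n.\tag{2}$$
Let $\phi$ be the solution with $\phi_{-1}=0$ and $\phi_0=1$. Every solution $\psi$ satisfies the Wronskian identity
$$\phi_n\psi_{n-1}-\phi_{n-1}\psi_n=\psi_{-1}.\tag{3}$$

In both the Euclidean and the maximum norm, $\|A(V_n)^{\pm1}\|\le1+|V_n|\le M$. We also have $|f'|\le M-2$, $|f''|\le40L$, and
$$\operatorname{Leb}\{|f'|\le t\}\le t/L,\qquad \sup_v\operatorname{Leb}\{|f'-v|\le t\}\le C\sqrt t.\tag{4}$$
Let $Q$ be the law of $(q_n)_{n\ge0}$ under $\mathbf P$.

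**Lemma 1.**

(a) *Under $\mathbf P$, the sequence $(q_n)$ is stationary and has the same law as $(q_{-1-n})$. The pair $(q_0,q_1)$ is uniform on $\mathbb T^2$.*

(b) *If (1) is run with fresh noise from two fixed consecutive values, in either direction, then the law of the new terms is at most $B^2Q$. This applies to $(q_n)_{n\ge0}$ for every fixed $z_0$.*

(c) *For each $j$, the law of $(q_n)$ is at most $B^3$ times the product of the laws of $(q_n)_{n<j}$, $q_j$ and $(q_n)_{n>j}$.*

*Proof.* Let $\nu$ be the noise density. By area preservation, each pair $(q_a,q_{a+1})$ is uniform and independent of $\omega$. Hence $(q_a,\dots,q_b)$ has density
$$\prod_{a<n<b}\nu\big(q_{n+1}+q_{n-1}-f(q_n)\big).$$
This gives (a). Bounding the three factors that contain $q_j$ by $B$ gives (c). In (b), the first two new terms have joint density at most $B^2$, and the later transitions are those of $Q$. ∎

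**Lemma 2.** *For every $k$, the skew product of the $k$-point motion is ergodic for $\mathbb P\otimes m^k$. Moreover $0<\lambda\le\log(4L+3)$.*

*Proof.* Suppose that a group of diffeomorphisms contains $F_t$ for a set of $t$ of positive Lebesgue measure. The map $F_t^{-1}F_{t'}$ is translation by $(t'-t,0)$. By Steinhaus's theorem the group contains all horizontal translations, and hence $F_0$. Conjugating by $F_0$ gives the vertical translations. So *the group contains $F_0$ and all translations*.

By the random ergodic theorem [K, Chapter I], ergodicity follows if every real $\Phi\in L^2(m^k)$ that is invariant under the diagonal action of $F_t$, for $\nu$-almost every $t$, is constant. For $k=1$ this follows from translation invariance.

For $k=2$, translation invariance gives $\Phi(z,z')=\Psi(z'-z)$. Invariance under $F_0$ gives $\Psi(v,w)=\Psi(f(x+v)-f(x)-w,v)$ almost everywhere. Thus, for each integer $n\ne0$,
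$$\int\Psi(v,w)e^{-2\pi \mathrm i nw}dw=e^{-2\pi \mathrm i n(f(x+v)-f(x))}\int\Psi(w,v)e^{2\pi \mathrm i nw}dw.$$
For $v\neq0$ the exponential factor is a nonconstant continuous function of $x$. So both integrals vanish for almost every $v$, and $\Psi$ is constant.

For $k>2$ we use induction and the usual weak mixing argument. Write $\Phi=\Phi(z,w)$ with $w\in(\mathbb T^2)^{k-1}$. The function $\int\Phi(z,w)\,dz$ is invariant, hence constant, and we may assume that it is zero. The kernel $\int\Phi(z,w)\Phi(z',w)\,dw$ is invariant and has mean zero, so it vanishes by the case $k=2$. The integral operator $T$ with kernel $\Phi$ therefore satisfies $TT^*=0$, and $\Phi=0$.

Suppose that $\lambda=0$. Ledrappier's invariance principle ([Le]; see [DLG, Theorem 1.1]) then gives a probability measure on $\mathbb T^2\times\mathbb P^1$ that projects to $m$ and is invariant under the projectivized derivative of $\nu$-almost every $F_t$. By translation invariance it has the form $m\otimes\mu$. By invariance under $F_0$ and continuity, $\mu$ is preserved by $A(V)$ for every $V$ in the range of $f'$.

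For $V\ne0$, the shear $A(V)A(0)^{-1}$ preserves only the Dirac mass at the horizontal direction. The rotation $A(0)$ does not preserve that mass, a contradiction. Finally, $\lambda\le\log(1+\mathbf E|V_0|)\le\log(4L+3)$. ∎

By Oseledets' theorem there is, $Q$-almost surely, a unit vector $e^s$ with $\frac1n\log\|A_ne^s\|\to-\lambda$. All vectors not parallel to it grow at rate $\lambda$. Write $e^s_j$ for this vector at time $j$. It depends only on $(q_n)_{n\ge j}$.

**Lemma 3.** *For every unit vector $v$ and every $t>0$,*
$$Q\big(|\det(v,e^s)|\le t\big)\le CB^3M^2\sqrt t.$$

*Proof.* First let $v=(v_1,v_2)$ be a unit vector that depends only on $(q_n)_{n<j}$ and satisfies $|v_1|\ge b>0$. If $|\det(v,e^s_j)|\le t$, then
$$|\det(A(V_j)v,e^s_{j+1})|\le Mt.$$
Fix all $q_n$ with $n\ne j$. Any two values $V,V'$ of $V_j$ that satisfy this inequality obey
$$|V-V'|\,v_1^2=|\det(A(V)v,A(V')v)|\le2M^2t.$$
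By (4) and Lemma 1(c), the probability is at most $CB^3M\sqrt t/b$.

With $j=0$, this proves the lemma when $|v_1|\ge1/(4M)$. Otherwise $w=A(V_0)v$ has $|w_1|\ge\frac12$ and $\|w\|\le2$. Apply the estimate to $w/\|w\|$, with $j=1$, $b=\frac14$, and $2Mt$ in place of $t$. ∎

**Lemma 4.** *For any distinct $z^1,\dots,z^k$ there is $N$ such that the law of $(z^1_N,\dots,z^k_N)$ is absolutely continuous.*

*Proof.* The map $(\omega_0,\dots,\omega_{N-1})\mapsto(z^\alpha_N)_\alpha$ is real analytic on $\mathbb T^N$. It suffices to find one word $(\omega_0,\dots,\omega_{N-1})$ at which it is a submersion, since it is then a submersion almost everywhere.

Every covector at the endpoint has the form
$$(w^\alpha)_\alpha\mapsto\sum_\alpha\det\big(w^\alpha,(v^\alpha_N,v^\alpha_{N-1})\big),$$
where $v^\alpha$ solves (2) along the orbit of $z^\alpha$. Varying $\omega_n$ displaces every point horizontally at time $n$. By area preservation, the covector takes the value $\sum_\alpha v^\alpha_{n-1}$ on this variation.

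The cokernel is therefore the space of initial data with $\sum_\alpha v^\alpha_{n-1}=0$ for $0\le n<N$. It can only shrink when the word is extended. So it suffices to show that each nonzero element is removed by some extension.

Suppose instead that $\sum_\alpha v_j^\alpha=0$ for all $j$ and all extensions. Append one letter so that, at the end $n$ of the word, the $x^\alpha_n$ are distinct. This is possible because each difference is either a nonconstant analytic function of that letter or a nonzero constant in $\mathbb T$. For arbitrary next letters $t,t'$, equation (2) gives
$$\sum_\alpha f'(x^\alpha_{n+1}+t')\,v^\alpha_{n+1}=0.$$
Taking the first Fourier coefficient in $t'$, we get
$$\sum_\alpha e^{2\pi\mathrm i(f(x_n^\alpha+t)-y_n^\alpha)}\big(f'(x^\alpha_n+t)v_n^\alpha-v^\alpha_{n-1}\big)=0\qquad\text{for all }t.$$

Put $\zeta=e^{2\pi\mathrm it}$ and $c_\alpha=e^{2\pi\mathrm i(x^\alpha_n-x_*)}$. The identity reads $\sum_\alpha R_\alpha e^{g_\alpha}=0$, where $g_\alpha=\pi\mathrm iL(c_\alpha\zeta+c_\alpha^{-1}\zeta^{-1})$. Here $R_\alpha$ is a Laurent polynomial in $\zeta$, which vanishes identically only if $v^\alpha=0$.

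The functions $e^{g_\alpha}$ are linearly independent over $\mathbb C(\zeta)$. Indeed, divide a shortest relation by one of its terms and differentiate. The result is a shorter relation, and it is nontrivial because $e^{g_\alpha-g_{\alpha'}}$ is not rational for $\alpha\ne\alpha'$. Hence every $v^\alpha$ is zero, a contradiction. ∎

## 3. Good times and full branches

A *weight* is a nonincreasing function $\rho:\{0,1,\dots\}\to(0,1]$ such that
$$\rho(0)=1,\qquad\rho(i+j)\ge\rho(i)\rho(j),\qquad\sum_j\rho(j)^{1/2}\le3.$$
Fix a weight and a number $0<\kappa\le\sigma/100$. Call a sequence $(V_n)_{n\ge0}$ *good* if (2) has a solution $\psi$ with $\psi_{-1}=1$ and
$$|\phi_i\psi_j|\le\kappa\,\rho(j-i)\,\rho(i)^{-1/2}\qquad(0\le i\le j).\tag{5}$$
Since (5) forces $|\psi_0|\le\kappa$, the good sequences form a closed set. A time $a$ is *good* for an orbit if both $(V_{a+n})_{n\ge0}$ and $(V_{a-1-n})_{n\ge0}$ are good.

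**Proposition 5.** *Let $a<b$ be good times, and suppose that $8\kappa\rho(b-a-1)\le e^{-\gamma(b-a)}$. Then the orbit has a full branch of rate $\gamma$ from $a$ to $b$.*

*Proof.* Take $a=0$ and $b=N$. Let $H$ be the matrix indexed by $0,\dots,N-1$ with diagonal entries $V_j$ and entries $-1$ next to the diagonal. Write $e_j$ for the coordinate vectors, and put
$$w^-_j=\rho(j),\qquad w^+_j=\rho(N-1-j),\qquad w_j=\max(w_j^-,w_j^+).$$
Each $p\in\{w^-,w^+,w\}$ satisfies $\rho(|i-j|)p_j\le p_i$. For these $p$, define
$$\|u\|_p=\max_j\frac{|u_j|}{p_j},\qquad |g|_p=\sum_j\frac{|g_j|}{p_j\,w_j^{1/2}}.$$

*Step 1: the linear problem.* Let $G(i,j)=\phi_{\min(i,j)}\psi_{\max(i,j)}$, with $\psi$ from (5). By (3),
$$V_iG(i,j)-G(i+1,j)-G(i-1,j)=\delta_{ij}.$$
Let $\tilde G$ be the corresponding function for the good sequence $(V_{N-1-n})_{n\ge0}$. For $-1\le i\le N$ and $0\le j<N$, put
$$P(i,j)=\begin{cases}G(i,j),&j\le (N-1)/2,\\ \tilde G(N-1-i,N-1-j),&j>(N-1)/2.\end{cases}$$
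Then $|P(i,j)|\le\kappa\rho(|i-j|)w_j^{-1/2}$. Viewing $P$ as an $N\times N$ matrix, we get $\|Pg\|_p\le\kappa|g|_p$.

We have $HP=I+E$, where the $j$th column of $E$ is $P(-1,j)e_0+P(N,j)e_{N-1}$. Since $\rho$ is nonincreasing and $w_0=w_{N-1}=1$, the same bound gives $|Eg|_p\le2\kappa|g|_p$. Hence $H$ is invertible, $H^{-1}=P(I+E)^{-1}$, and
$$\|H^{-1}g\|_p\le2\kappa|g|_p.\tag{6}$$

*Step 2: the nonlinear problem.* Set $u_{-1}=s$ and $u_N=t$, with $|s|,|t|\le1$. The points $z_n+(u_n,u_{n-1})$, for $0\le n\le N$, form an orbit if
$$u_{j+1}+u_{j-1}=f(q_j+u_j)-f(q_j)\qquad(0\le j<N).$$
With $R_j(u)=f(q_j+u_j)-f(q_j)-V_ju_j$, this is the equation
$$u=\mathcal T(u):=H^{-1}\big(se_0+te_{N-1}-R(u)\big).$$

On the ball $\|u\|_w\le8\kappa$ we have $|f'(q_j+u_j)-V_j|\le320L\kappa w_j$. Since $\sum_jw_j^{1/2}\le6$, estimate (6) gives, for all three choices of $p$,
$$\|D\mathcal T(u)v\|_p\le3840L\kappa^2\|v\|_p\le\tfrac25\|v\|_p.$$
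Also $\|\mathcal T(0)\|_w\le4\kappa$. So $\mathcal T$ has a unique fixed point $u(s,t)$ in the ball, and it lies in the interior. It is smooth by the implicit function theorem, and $u(0,0)=0$.

Differentiating the equation gives $\partial_su=(I-D\mathcal T)^{-1}H^{-1}e_0$, and likewise for $t$. Hence
$$\|\partial_su\|_{w^-}\le4\kappa,\qquad\|\partial_tu\|_{w^+}\le4\kappa.$$
Put $X=u_0$ and $Y=u_{N-1}$. Then $|X_s|,|Y_t|\le4\kappa$ and $|X_t|,|Y_s|\le4\kappa\rho(N-1)$. Finally, $|u_j|\le8\kappa\le\sigma$ for $0\le j<N$. ∎

**Lemma 6.** *Suppose that the derivative along a full branch of rate $\gamma>0$ sends $v=(\xi,\eta)$ to $v'=(\xi',\eta')$.*

(a) *If $|\eta|\le|\xi|$, then $|\eta'|\le2\sigma|\xi'|$ and $\|v'\|\ge e^{\gamma(b-a)}\|v\|$.*

(b) *If $|\xi'|\le|\eta'|$, then $|\xi|\le2\sigma|\eta|$ and $\|v\|\ge e^{\gamma(b-a)}\|v'\|$.*

(c) *Let $0<r\le1$, $g(0)=0$ and $|g'|\le1$. Then the graph $\{z_a+(\xi,g(\xi)):|\xi|\le r\}$ has a subarc through $z_a$ whose image is a graph through $z_b$, over $|t|\le\min(1,2r)$, of slope at most $2\sigma$.*

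*Proof.* The derivative sends $(X_t,0)$ to $(1,Y_t)$, so $X_t\ne0$. Differentiating the branch relation therefore gives
$$\xi=X_s\eta+X_t\xi',\qquad\eta'=Y_s\eta+Y_t\xi'.$$
In case (a), $|X_t||\xi'|\ge(1-\sigma)|\xi|$. This gives the expansion, because $2(1-\sigma)\ge\sqrt2$. It also gives $|\xi'|\ge|\xi|$, and hence the slope bound. Case (b) is symmetric.

For (c), the map $\xi\mapsto X(g(\xi),t)$ is a contraction of $[-r,r]$. Its fixed point $\xi(t)$ is $C^1$ and strictly monotone, and $|\xi(t)|\le2\sigma|t|$. The new graph is $t\mapsto Y(g(\xi(t)),t)$, and (a) bounds its slope. ∎

**Proposition 7.** *Let $\mathcal A$ be the set of $(\omega,z^1,\dots,z^k)$ such that, for every $\alpha$, we have $z^\alpha\in U_\alpha$ and time $0$ is good for the orbit of $z^\alpha$. Suppose that $d_0=(\mathbb P\otimes m^k)(\mathcal A)>0$. Suppose also that $\gamma>0$ and $8\kappa\rho(n-1)\le e^{-\gamma n}$ for all $n\ge n_0$. Then the sets $U_\alpha$ carry a full horseshoe of rate $\gamma$ and density $d_0/n_0$.*

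*Proof.* By Lemma 2 and Birkhoff's theorem, almost every $(\omega,z^1,\dots,z^k)$ visits $\mathcal A$ with frequency $d_0$. Keep every $n_0$th visit. By Proposition 5, these times satisfy (H1) and (H2).

Those two properties involve only the forward orbits. By Fubini's theorem, suitable times therefore exist on a measurable set of full measure of forward noises and initial tuples.

Now fix any distinct initial points, and take $N$ from Lemma 4. The tuple at time $N$ has an absolutely continuous law and is independent of $(\omega_n)_{n\ge N}$. So almost surely there is a set $\mathcal H$ of density $d_0/n_0$ satisfying (H1) and (H2).

By Lemmas 1(b) and 3, the tangent vector of $\Gamma^\alpha$ at $z^\alpha$ almost surely grows exponentially. By Lemma 6(b), its image must have slope less than $1$ in modulus at some time of $\mathcal H$. At that time, a small piece of the image arc is a graph as in Lemma 6(c). Repeated use of Lemma 6(c) gives (H3) at all sufficiently late times of $\mathcal H$. Discard the finitely many earlier times. ∎

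**Remark (symbolic dynamics).** Enumerate $\mathcal H$ as $h_0<h_1<\cdots$, and take any sequence $(\alpha_j)$ in $\{1,\dots,k\}$. Then some orbit stays within $\sigma$ of $z^{\alpha_j}_n$, in each coordinate, for all $j$ and all $h_j<n<h_{j+1}$.

To see this, let $X_j,Y_j$ describe the branch of orbit $\alpha_j$ from $h_j$ to $h_{j+1}$. Let $(\xi_j,\eta_j)\in[-\frac12,\frac12]^2$ represent $z^{\alpha_{j+1}}_{h_{j+1}}-z^{\alpha_j}_{h_{j+1}}$. The matching conditions
$$s_0=0,\qquad t_j=\xi_j+X_{j+1}(s_{j+1},t_{j+1}),\qquad s_{j+1}=Y_j(s_j,t_j)-\eta_j$$
form a fixed point equation for a contraction of $([-1,1]^2)^{\mathbb N}$ in the supremum norm.

## 4. Proof of Theorem A

Fix $\gamma_1\in(\gamma,\lambda)$. Put $\kappa=\sigma/100$ and $\Lambda=5L-1$, so that $\Lambda\ge e^\lambda$ by Lemma 2. Define
$$\theta=(1-e^{-\gamma_1/2})^2,\qquad\rho(j)=\max\{\Lambda^{-j},\theta e^{-\gamma_1j}\}.$$
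The function $\log\rho$ is convex and vanishes at $0$, so it is superadditive. Also $\sum\rho(j)^{1/2}\le2+1$. Thus $\rho$ is a weight, and
$$\theta e^{-\gamma_1j}\le\rho(j)\le e^{-\gamma_1j}.\tag{7}$$
By (7) and Proposition 7, it suffices to prove $d_0>0$.

Let $\beta=\min\{(\lambda-\gamma_1)/2,\gamma_1/6\}$. For a unit vector $v$, let $\mathcal P_T(v)$ be the set of sequences $(q_n)_{n\ge0}$ for which
$$\|A_n\|\le Te^{(\lambda+\beta)n},\quad\|A_ne^s\|\le Te^{-(\lambda-\beta)n}\quad(n\ge0),\qquad|\det(v,e^s)|\ge1/T.$$
By Oseledets' theorem and Lemma 3, we can fix $T\ge1$ such that
$$Q(\mathcal P_T(v)^c)\le\frac1{4kB^2}\qquad\text{for every }v.\tag{8}$$
Then fix $K\ge2$ with $\Lambda T^3\theta^{-1}e^{-\beta K}\le\kappa/2$.

**Step 1: a sufficient condition for goodness.** Suppose that
$$|V_0|>4/\kappa,\qquad|V_n|>5L\quad(1\le n<K).\tag{9}$$
Put $\Phi=(\phi_K,\phi_{K-1})$, and suppose that $(q_{K+n})_{n\ge0}\in\mathcal P_T(\Phi/\|\Phi\|)$. We show that $(V_n)_{n\ge0}$ is good.

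Let $\psi$ be a nonzero solution for which $\Psi=(\psi_K,\psi_{K-1})$ is parallel to $e^s_K$. By (3) and the angle condition, we can normalize $\psi_{-1}=1$, and then $\|\Phi\|\|\Psi\|\le T$.

By (9) and induction, $|\phi_{n+1}|\ge(|V_n|-1)|\phi_n|$ for $0\le n<K$. In particular,
$$|\phi_i|\le\Lambda e^{-\lambda(K-i)}\|\Phi\|\qquad(0\le i<K).\tag{10}$$
The solution $\zeta=\psi-(\psi_K/\phi_K)\phi$ has $\zeta_{-1}=1$ and $\zeta_K=0$. Downward induction gives $|\zeta_{n-1}|\ge(|V_n|-1)|\zeta_n|$ for $0\le n<K$. By (3),
$$1=|\phi_{i+1}\zeta_i-\phi_i\zeta_{i+1}|\ge(|V_i|-2)|\phi_i\zeta_i|\qquad(0\le i<K).$$
Since $5L\ge4/\kappa$, it follows that
$$|\phi_i\zeta_j|\le\tfrac\kappa2\Lambda^{-(j-i)}\le\tfrac\kappa2\rho(j-i)\qquad(0\le i\le j<K).\tag{11}$$

For $0\le i\le j$, let $E_{ij}=|\phi_i(\psi_j-\zeta_j)|$ if $j<K$, and $E_{ij}=|\phi_i\psi_j|$ if $j\ge K$. With $j^*=\max(j,K)$, both cases give $E_{ij}\le|\phi_i\psi_{j^*}|$. Bound $\psi_{j^*}$ using $\mathcal P_T$. Bound $\phi_i$ using (10) if $i<K$, and using $\mathcal P_T$ otherwise. This yields
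$$E_{ij}\le\Lambda T^3e^{-(\lambda-\beta)(j^*-i)+2\beta i}\le\Lambda T^3e^{-\beta K}e^{-\gamma_1(j-i)+\gamma_1i/2}.$$
By (7) and the choice of $K$, this is at most $\frac\kappa2\rho(j-i)\rho(i)^{-1/2}$. Together with (11), it proves (5).

**Step 2: condition (9) can be met in both time directions.** Fix any $\omega$, and an open square $I_x\times I_y\subset U_\alpha$ of side $r$.

Choose closed intervals $J_0\subset I_x+\omega_0$ and $J_{-1}\subset I_y$, each of length $r/6$ and at distance at least $r/6$ from $\{x_*,x_*+\frac12\}$. On them,
$$|f'|\ge\tfrac{4\pi}3Lr-2\ge4Lr>4/\kappa.$$
For all other $n$, let $J_n=x_*+[\frac16,\frac13]$. On this interval $|f'|>5L$.

Lift these intervals and the $\omega_n$ to $\mathbb R$. Each $f(J_n)$ has length at least $3$, so there are integers $l_n$ with
$$J_{n-1}+J_{n+1}-\omega_{n+1}+l_n\subset f(J_n).$$
The map
$$(q_n)_n\mapsto\big((f|_{J_n})^{-1}(q_{n-1}+q_{n+1}-\omega_{n+1}+l_n)\big)_n$$
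is a contraction of $\prod_{n\in\mathbb Z}J_n$ in the supremum norm. Its fixed point solves (1), and its initial point $(q_0-\omega_0,q_{-1})$ lies in the square.

For this point, (9) holds for both $(V_n)$ and $(V_{-1-n})$. These are finitely many strict inequalities, so they hold on a nonempty open subset of $U_\alpha$.

Let $\mathcal E$ be the event that, for every $\alpha$, the point $z^\alpha$ lies in $U_\alpha$ and satisfies (9) in both directions. For every $\omega$ its section has positive measure, so $(\mathbb P\otimes m^k)(\mathcal E)>0$.

**Step 3: conclusion.** Condition on $z^1,\dots,z^k$ and on $\omega_{2-K},\dots,\omega_{K-1}$. By (1), this determines $q^\alpha_n$ for $-K\le n<K$. Hence it determines $\mathcal E$ and the $2k$ vectors $\Phi$, one for each orbit and each time direction.

Each of the $2k$ tails is driven by noise that is independent of the conditioning. By Lemma 1(b) and (8), each fails the tail condition of Step 1 with conditional probability at most $1/(4k)$. Therefore
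$$d_0\ge\tfrac12(\mathbb P\otimes m^k)(\mathcal E)>0.\qquad∎$$

## 5. Proof of Theorem C

Put
$$\Delta=\log M-\lambda,\qquad\Delta_N=\log M-\frac1N\mathbf E\log\|A_N\|.$$
Both are nonnegative. We show that $\Delta$ is controlled by $\Delta_N$ at a time $N$ so short that the noise has not yet changed the derivative appreciably.

**Lemma 8.** *Let $R\ge10^8$. Let $S,S'\in SL_2(\mathbb R)$ have norms at most $R$, and suppose that $\|SS'\|\ge R^{15/8}$. If $e$ is a unit vector with $\|S'e\|\ge R^{3/4}$, then*
$$\frac{\|SS'e\|}{\|S'e\|}\ge\frac{\|SS'\|}{2R}\ge R^{4/5}.$$

*Proof.* Let $v$ be a unit vector most expanded by $SS'$. Then $R^{7/8}\le\|S'v\|\le R$. By area preservation, the unit vectors along $S'e$ and $S'v$ differ, up to sign, by at most $2R^{-13/8}$. Their images under $S$ therefore differ by at most $1$. The image of the second has length at least $\|SS'\|/R\ge2$. ∎

**Proposition 9.** *If $n\ge1$ and $B\le M^{10n}$, then $\Delta\le C(1+\Delta_{2n})$.*

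*Proof.* Put $R=M^n$ and $K=2120$. Let $S_j$ be the inverse of the derivative from time $jn$ to time $(j+1)n$, and define
$$r_j=\|S_je^s_{(j+1)n}\|\in[R^{-1},R],\qquad D_j=\log\frac{R^2}{\|S_jS_{j+1}\|}\ge0.$$
A matrix in $SL_2(\mathbb R)$ has the same norm as its inverse, so $\mathbf ED_j=2n\Delta_{2n}$. By Birkhoff's theorem, $\mathbf E\log(R/r_0)=n\Delta$.

Let $v$ be a unit vector most contracted by $S_1\cdots S_K$. Let $\mathcal G$ be the event that
$$D_j\le\tfrac18\log R\quad(0\le j<K),\qquad|\det(v,e^s_{(K+1)n})|\ge R^{-K/20}.$$
The vector $v$ depends only on the $q_i$ with $i<(K+1)n$. Markov's inequality and Lemmas 1(b) and 3 give
$$\mathbf P(\mathcal G^c)\le\frac{16Kn\Delta_{2n}}{\log R}+CB^5M^2R^{-K/40}\le\frac{16Kn\Delta_{2n}}{\log R}+\frac CM.$$

Suppose that $\mathcal G$ occurs. Then $\|S_K\|\ge R^{7/8}$. Start with a vector most expanded by $S_K$ and apply Lemma 8 repeatedly. This gives $\|S_1\cdots S_K\|\ge R^{4K/5}$. The angle condition now yields
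$$r_1\cdots r_K=\|S_1\cdots S_K\,e^s_{(K+1)n}\|\ge R^{4K/5-K/20}=R^{3K/4}.$$
So $r_j\ge R^{3/4}$ for some $1\le j\le K$.

Apply Lemma 8 along the stable direction to $r_{j-1},\dots,r_0$ in turn. The last application gives $\log(R/r_0)\le D_0+\log2$.

Off $\mathcal G$ we use $\log(R/r_0)\le2\log R$. Taking expectations and dividing by $n$,
$$\Delta\le(2+32K)\Delta_{2n}+\log2+C\frac{\log M}M.\qquad∎$$

*Proof of Theorem C(a).* By Lemma 1(a) and (4), the variables $|V_0|/L$ and $|V_1|/L$ are independent, and each stochastically dominates a uniform variable on $[0,1]$. Hence
$$\mathbf E\log\frac{2M}{|V_0|}\le C,\qquad\mathbf P(|V_0V_1|<4)\le C\frac{\log L}{L^2}.$$

Suppose that $|V_jV_{j+1}|\ge4$ for $0\le j<N$. Then $|\phi_{j+1}|\ge\frac12|V_j||\phi_j|$ for $0\le j<N$. This follows by induction, since the previous step gives
$$|\phi_{j-1}|\le2|\phi_j|/|V_{j-1}|\le\tfrac12|V_j||\phi_j|.$$
In this case $\|A_N\|\ge\prod_{j<N}(|V_j|/2)$. In every case $\|A_N\|\ge1$. Therefore
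$$\Delta_N\le C+CNL^{-2}\log^2L.$$
Apply Proposition 9 with $n=1+\lfloor\log(1/\varepsilon)/(10\log M)\rfloor$. ∎

*Proof of Theorem C(b).* If $\varepsilon>M^{-5}$, use (a). Otherwise let $n\ge1$ be the largest integer with $\varepsilon M^{5n}\le1$. Then $B=1/\varepsilon\le M^{10n}$.

Compare the noisy orbit with the noiseless orbit of the same point, which we mark with a superscript $0$. By (1) and induction, $|q_j-q_j^0|\le\varepsilon M^j$. Hence $|V_j-V^0_j|\le7\varepsilon M^{j+1}$, and
$$\|A_{2n}-A^0_{2n}\|\le M^{2n-1}\sum_{j<2n}7\varepsilon M^{j+1}\le14\varepsilon M^{4n}\le1.$$
Since $\|A_{2n}\|\ge1$, this gives $\|A^0_{2n}\|\le2\|A_{2n}\|$.

By subadditivity, $\frac1{2n}\int\log\|A^0_{2n}\|\,dm\ge\lambda_0$. Thus $\Delta_{2n}\le1+\log M-\lambda_0$, and Proposition 9 proves (b).

In model (S), the quantity $\log M-\lambda_0$ is bounded by an absolute constant. This follows from [S] for $L\ge\exp(2^{50000})$, and from $\lambda_0\ge0$ for smaller $L$. The last assertion of Theorem C follows. ∎

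## 6. Proof of Theorem B

By Theorem C, there is an absolute constant $\Delta_*>0$ with $\Delta\le\Delta_*$ in the stated ranges of $\varepsilon$. Put
$$\tau=2\Delta_*/\eta,\qquad\Lambda=Me^{-\tau},\qquad\kappa=1/\Lambda,\qquad\rho(j)=\Lambda^{-j},\qquad c=\tfrac12e^{-\tau}.$$
Choose $L_0(\eta)$ so that, for $L\ge L_0$, the function $\rho$ is a weight, $\kappa\le\sigma/100$, $e^\tau\le\Lambda^{1/2}$ and $cL>1$.

Let $\psi$ be a nonzero solution of (2) in the stable direction, and put $a_n=\max(|\psi_n|,|\psi_{n-1}|)$. The variables $Z_n=\log(Ma_{n+1}/a_n)$ are nonnegative, bounded and stationary. By Birkhoff's theorem their mean is $\Delta$. By the maximal ergodic inequality, outside an event of probability at most $\Delta/\tau\le\eta/2$ we have
$$Z_0+\dots+Z_j\le\tau(j+1)\qquad\text{for all }j\ge0.$$

When this holds, $|\psi_j|\le a_{j+1}\le a_0\Lambda^{-j-1}$. Taking $j=0$ shows that $a_0=|\psi_{-1}|$, so we may normalize $\psi_{-1}=a_0=1$. Since $|\phi_i|\le M^i$,
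$$|\phi_i\psi_j|\le\Lambda^{-1}\Lambda^{-(j-i)}e^{\tau i}\le\kappa\,\rho(j-i)\,\rho(i)^{-1/2}.$$
So $(V_n)_{n\ge0}$ is good.

By Lemma 1(a), the same estimate applies in backward time. Hence time $0$ is good with $\mathbf P$-probability at least $1-\eta$.

Under $\mathbb P\otimes m^k$, goodness for $z^\alpha$ is independent of the other initial points. Therefore
$$d_0\ge\prod_\alpha m(U_\alpha)-\eta\sum_\alpha\prod_{\alpha'\ne\alpha}m(U_{\alpha'}).$$
Finally, $8\kappa\rho(n-1)=8\Lambda^{-n}\le(cL)^{-n}$ for all $n\ge1$. Apply Proposition 7 with $n_0=1$. ∎

## 7. Typical horseshoes: proof of Corollary D

### The definition in [T]

A curve is *almost horizontal* if it is tangent to the cone $\mathcal C^h=\{|v_y|\le10^{-3}|v_x|\}$. The cone $\mathcal C^v$ and *almost vertical* curves are defined symmetrically. A *rectangle* is a closed disc bounded by two almost horizontal and two almost vertical sides.

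Disjoint rectangles $I,\bar I$ are in *$\chi$-horseshoe position* if:

- they lie in a common rectangular neighbourhood $U$ of diameter at most $50\chi$;
- their horizontal sides have lengths in $[2\chi,4\chi]$, and their vertical sides have lengths in $[10\chi,20\chi]$;
- the four vertical sides have the same projection $[y_-,y_+]$ on the $y$-axis;
- they are at distance at least $\chi$ from the critical set. We do not need this condition.

The *cores* $I_c\subset I$ and $\bar I_c\subset\bar I$ are rectangles of area at least $\chi^2$, at distance at least $\chi/4$ from the respective boundaries. A crossing is *with margin* if it extends across fixed, slightly larger rectangles $I^+,\bar I^+\subset U$.

The pair is a *typical horseshoe* if there are $d_*,\beta_*>0$ with the following property. For almost every $\omega$ and almost every $(z,\bar z)\in I_c\times\bar I_c$, there are times $h_0<h_1<\cdots$ of lower density at least $d_*$ such that (T1)–(T3) hold for $(z,I)$, and likewise for $(\bar z,\bar I)$. Here $P_j$ is the map from time $h_j$ to time $h_{j+1}$.

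- **(T1)** $z_{h_j}\in I_c$. The horizontal segment through $z$ across $I$ has a subarc containing $z$ whose image $\Gamma_j$ at time $h_j$ crosses both $I$ and $\bar I$ horizontally with margin.
- **(T2)** Some $\Gamma'_j\subset\Gamma_j$ satisfies $P_j\Gamma'_j=\Gamma_{j+1}$. There is a vertical strip $H_j$ in $I$, foliated by almost vertical $C^1$ crossings $W(p)$ of $I$, for $p\in\Gamma_j'$, with $W(p)\cap\Gamma'_j=\{p\}$. Its image $P_jH_j$ is a horizontal strip crossing both rectangles with margin.
- **(T3)** On $H_j$, the map $DP_j$ sends nonzero vectors of $\mathcal C^h$ into the interior of $\mathcal C^h$ and expands them by at least $L^{\beta_*(h_{j+1}-h_j)}$. The same holds for $DP_j^{-1}$ and $\mathcal C^v$ on $P_jH_j$.

### Proof of the corollary

A core has perimeter at most $50\chi$. The $\chi/200$-neighbourhood of its boundary therefore has area less than $\chi^2$. So each core contains an open square of side $\chi/200$, and Theorem A applies to $(I_c,\bar I_c)$. Theorem B applies whenever $\eta<\chi^2/2$ and $L\ge L_0(\eta)$.

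Take the times, branches and graphs constructed in Proposition 7, with horizontal initial arcs. That construction works on a jointly measurable set of $(\omega,z,\bar z)$ of full measure, so Fubini's theorem gives the required order of quantifiers. We check (T1)–(T3) for $z$, with $d_*=d$ and $\beta_*=\gamma/\log L$. The argument for $\bar z$ is the same.

Work in a lift of $U$. Let $J$ be a compact interval of length $51\chi$ whose interior contains the $x$-projection of $U$. Along any side of $I,\bar I,I^+,\bar I^+$, the transverse coordinate varies by at most $\chi/20$. Hence all top sides have height at least $y_+-\chi/20$, and all bottom sides have height at most $y_-+\chi/20$.

A point $(x,y)\in I_c$ satisfies $y_-+\chi/5\le y\le y_+-\chi/5$. It is also at horizontal distance at least $\chi/5$ from the vertical sides of $I$. This has two consequences.

1. Consider a graph over $J$ of slope at most $2\sigma$ that stays within $\chi/50$ of height $y$. It misses all horizontal sides and meets each vertical side exactly once, transversally. So it crosses both rectangles with margin.
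2. Consider a graph over the vertical interval $[y-21\chi,y+21\chi]$ of slope at most $\sigma$ that stays within $\chi/50$ of abscissa $x$. It meets $I$ in a single vertical crossing.

Let $\Gamma_j$ be the part over $J$ of the graph in (H3) at time $h_j$. Since $2\sigma\cdot51\chi<\chi/50$, statement 1 and (H1) give (T1).

Let $X,Y$ describe the branch from $h_j$ to $h_{j+1}$. For $t\in J-x_{h_{j+1}}$, put
$$W^t=I\cap\{z_{h_j}+(X(s,t),s):|s|\le21\chi\},\qquad H_j=\bigcup_tW^t.$$
For these $s$ and $t$ we have $|X|,|Y|\le72\sigma\chi<\chi/50$. By statement 2, each $W^t$ crosses $I$ vertically. Since $X_t\ne0$, these curves foliate the vertical strip $H_j$.

By the proof of Lemma 6(c), the arc $\Gamma_j'=P_j^{-1}\Gamma_{j+1}$ consists of the points of the graph at time $h_j$ with horizontal displacement $\xi(t)$. Here $|\xi(t)|\le2\sigma|t|<\chi/50$. So this arc lies in $\Gamma_j\cap I$ and meets each $W^t$ exactly once.

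Each $P_jW^t$ is a vertical segment with abscissa $x_{h_{j+1}}+t$. The top and bottom of $H_j$ are arcs of the horizontal sides of $I$. By Lemma 6(a), their images are disjoint graphs over $J$ of slope at most $2\sigma$, and $P_jH_j$ is the region between them. They stay within $\chi/50$ of the height of $z_{h_{j+1}}$, so statement 1 gives (T2).

Since $2\sigma<10^{-3}$, Lemma 6(a) and (b) give (T3).

Finally, Theorem B gives
$$d_*\ge(1-2\eta\chi^{-2})\,m(I_c)\,m(\bar I_c),\qquad\beta_*=1+\frac{\log c}{\log L}.$$
Letting $\eta\to0$ sufficiently slowly as $L\to\infty$ proves the asymptotic statement. Optimality follows from the bounds $d_*\le m(I_c)m(\bar I_c)$ and $\beta_*\log L\le\log M$. ∎
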